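\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}[1]{\ensuremath{(\mathrm{EP})_{#1}}}
\newcommand{\hyp}[1]{\ensuremath{(\mathbf{#1})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\parskip5pt

\title[Ergodic non-local H-J equations by convexity]{On the ergodic problem for non-local Hamilton-Jacobi equations: a proof by convexity}
\author{Claude}
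\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Br\"andle and Chasseigne on the ergodic problem $\lambda-\cL[u]+|Du|^m=f$ in $\R^N$, where $\cL[u]=J\ast u-u$ and $J$ has compact support. It covers the growth threshold for $f$, the existence of solutions up to a critical constant, and the characterization of this constant by the unique solution bounded from below in the natural growth class. The main point is that, at the critical level, every subsolution is a solution. No vanishing viscosity, discount or boundary value problem is used. The proof applies to every $m>1$, instead of $m>2$, and needs fewer hypotheses on $J$ and $f$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BC}, Br\"andle and Chasseigne studied the pairs $(\lambda,u)$, with $\lambda\in\R$ and $u$ continuous, which satisfy in the viscosity sense
\begin{equation}\tag*{$\ep{}$}
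\lambda-\cL[u]+|Du|^m=f\quad\text{in}\quad\R^N,\qquad \cL[u]:=J\ast u-u.
\end{equation}
We write \ep{\lambda} when $\lambda$ is prescribed. This is a non-local counterpart of the viscous ergodic problem treated by Ichihara \cite{Ich} and by Barles and Meireles \cite{BM}. As in the viscous case, there is a critical value of $\lambda$, singled out by the solutions which are bounded from below. The convolution, however, limits the admissible growth of $f$ and $u$.

The proof in \cite{BC} has three stages. First, solutions are obtained as limits of viscous Dirichlet problems in balls. This takes Perron's method, a Schauder theory for $\eps\Delta+\cL$, and the estimates of \cite{CLP}, which impose $m>2$. Next, a second construction with a vanishing discount produces a solution bounded from below. Finally, uniqueness comes from a lower bound at infinity and a comparison in exterior domains, based on $u^q$ or on $a^Nu(ax)$ according to the growth of $f$. We know of no other proof. Later work on non-local ergodic problems concerns other settings, such as the fractional Laplacian in $\R^N$ \cite{BT}, periodic data \cite{DI} or bounded domains \cite{QT}.

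Our purpose is to replace these three stages by a direct study of the convex set of subsolutions of \ep{}. The only results on viscosity solutions that we quote are two textbook facts about the eikonal equation, stated in Section~\ref{sect:def}.

\subsection{The framework}
The following assumptions are in force everywhere:

\noindent$(i)$ $J$ is a continuous probability density, positive in the open unit ball and zero outside it;

\noindent$(ii)$ $m>1$;

\noindent$(iii)$ $f$ is continuous and $\inf f>-\infty$.

\noindent In \cite{BC} it is assumed in addition that $m>2$ and that $J$ is $C^1$, symmetric and radially decreasing.

\noindent\textsc{On the growth classes ---} When $f\to\infty$ at infinity, we measure growth as in \cite{BC}, by means of $\Phi(x):=|x|f^+(x)^{1/m}$. We put
\[
\cE(\mu):=\Big\{u\in C(\R^N):\limsup_{|x|\to\infty}\frac{u(x)}{\Phi(x)}\leq\mu\Big\},\qquad \bar\cE:=\bigcup_{\mu>0}\cE(\mu).
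\]
(A fixed large multiple of $\Phi$ is used in \cite{BC}, which only rescales $\mu$.) Let $\lambda_*(\mu)$, respectively $\bar\lambda$, be the supremum of the $\lambda$ for which \ep{\lambda} has a solution in $\cE(\mu)$, respectively in $\bar\cE$. We define $\mu_0>1$ by
\[
(\mu_0^m-\mu_0)(1-1/m)^m=1.
\]

\subsection{Main results}
We prove the three parts of the main result of \cite{BC}. The hypotheses \hyp{H0}--\hyp{H2} and \hyp{G} are listed in Section~\ref{sect:def}.

\noindent\textsc{A. Growth limitations} (Theorem~\ref{thm:A}) \textsc{---} Let $a>m$ and $c>0$. If $f\geq c\exp(a^{|x|})$ at infinity, no supersolution is bounded from below. Whatever $f$ is, no supersolution satisfies $u\geq c\exp(a^{|x|-1})$ at infinity. In \cite{BC} this is proved when $u$ is $C^1$ and both $u$ and $f$ are radial and increasing at infinity.

\noindent\textsc{B. Solvability up to a critical constant} (Theorem~\ref{thm:B}) \textsc{---} Assume \hyp{H0}--\hyp{H2} and let $\mu>\mu_0$. Then $\min f\leq\lambda_*(\mu)<\infty$, and \ep{\lambda} has a solution in $\cE(\mu)$ exactly when $\lambda\leq\lambda_*(\mu)$. For $\lambda=\lambda_*(\mu)$ this solution is unique up to a constant, and it is bounded from below.

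\noindent\textsc{C. Characterization of the critical constant} (Theorem~\ref{thm:C}) \textsc{---} Assume also \hyp{G}, that is, $J\ast\Phi=o(f)$. Then $\bar\lambda=\lambda_*(\mu)$ for all $\mu>\mu_0$. A solution $u\in\bar\cE$ of \ep{\lambda} is bounded from below if and only if $\lambda=\bar\lambda$, and it is then unique up to a constant. Condition \hyp{G} replaces the five hypotheses \hyp{H3}--\hyp{H7} of \cite{BC}, and follows from one of them.

\noindent\textsc{On the method and its sources ---} If a subsolution is strict near a point, we may raise it slightly there, and the convolution then makes it strict up to distance one. So strictness spreads to the whole space, which is impossible at the critical level. Hence all critical subsolutions are solutions, and strict convexity shows that there is only one, up to constants. This gives B. Part C follows by truncating subsolutions from above.

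Several ingredients are borrowed. The barrier $\Phi$ and the two estimates in Lemma~\ref{lem:compact} come from \cite{BC}; we prove them again. Averaging locally strict subsolutions is the way Fathi and Siconolfi \cite{FS} study the Aubry set, and in their language we show that this set is all of $\R^N$. A related rigidity, caused by the coupling, was found for systems by Davini and Zavidovique \cite{DZ}. We also use the bump from Ishii's version of Perron's method \cite{Ish}. Proposition~\ref{prop:critical} parallels the uniqueness of the ground state in criticality theory, see \cite{Pin} and, for viscous Hamilton-Jacobi equations, \cite{Ich}. Obtaining solutions by moving a defect to infinity goes back to the constructions of Martin and Busemann. For the viscous equation, Arapostathis, Biswas and Caffarelli \cite{ABC} combine invariant measures with strict convexity and with truncations whose error is controlled by $f$. Lastly, Biswas and Topp \cite{BT} describe the critical constant of the fractional problem through non-positive subsolutions and non-negative supersolutions, which is the point of view of Proposition~\ref{prop:comparison}.

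\subsection{Organization of the paper}
Section~\ref{sect:prelim} contains the hypotheses, a compactness lemma and the proof of A. Section~\ref{sect:critical} describes the subsolutions at a critical level. We deduce B in Section~\ref{sect:existence} and prove C in Section~\ref{sect:uniqueness}.

\section{Preliminaries}\label{sect:prelim}

\noindent\textsc{Basic notations ---} The open ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r:=B_r(0)$. The symbols $o$ and $O$ refer to $|x|\to\infty$. For a locally Lipschitz function $v$ we define, almost everywhere,
\[
\cA[v]:=-\cL[v]+|Dv|^m=v-J\ast v+|Dv|^m.
\]
Thus \ep{\lambda} reads $\cA[u]=f-\lambda$.

\subsection{Definitions and hypotheses}\label{sect:def}

\begin{definition}
Let $g$ be continuous. A locally bounded, lower semicontinuous function $u$ is a (viscosity) supersolution of $\cA[u]=g$ if
\[
-\cL[u](x)+|D\varphi(x)|^m\geq g(x)
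\]
whenever $\varphi$ is $C^1$ near $x$ and $u-\varphi$ has a local minimum at $x$. Subsolutions are defined symmetrically. A solution is a continuous function with both properties.
\end{definition}

For continuous $u$, these are the usual notions for the eikonal equation $|Du|^m=h$ with the continuous right-hand side $h=g+\cL[u]$. We use the following facts about that equation, see \cite[Chapter II]{BCD}.

\noindent\hyp{V1} A continuous function is a subsolution if and only if it is locally Lipschitz and $|Du|^m\leq h$ a.e. A solution satisfies $|Du|^m=h$ a.e.

\noindent\hyp{V2} On any open set, sub- and supersolutions are stable under locally uniform convergence of $u$ and $h$.

\noindent Since $J$ has compact support, $\cL$ preserves locally uniform convergence. So both facts apply to $\cA[u]=g$.

The first three hypotheses on $f$ are those of \cite{BC}. The fourth is used only in Section~\ref{sect:uniqueness}.

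\noindent\hyp{H0} $f\in C^1(\R^N)$ and $f(x)\to\infty$ as $|x|\to\infty$.

\noindent\hyp{H1} $\sup_{B_1(x)}|D\Phi|\leq|D\Phi(x)|^m$ for all large $|x|$.

\noindent\hyp{H2} $x\cdot Df(x)\geq-f(x)$ for all large $|x|$.

\noindent\hyp{G} $J\ast\Phi=o(f)$.

\noindent By \hyp{H0} and \hyp{H2}, for large $|x|$ we have
\begin{equation}\label{eq:radial}
\frac{x}{|x|}\cdot D\Phi=f^{1/m}\Big(1+\frac{x\cdot Df}{mf}\Big)\geq\Big(1-\frac1m\Big)f^{1/m}.
\end{equation}

\noindent\textsc{Discussion and examples ---} The uniqueness results of \cite{BC} assume \hyp{H0}--\hyp{H7}. Among these, \hyp{H5} requires that $\sup_{|z|\leq1}\Phi(a(x+z))=o(f(x))$ for all $a>1$ close to $1$. By \eqref{eq:radial}, $\Phi$ increases along rays outside a ball, so for large $|x|$
\[
J\ast\Phi(x)\leq\sup_{|z|\leq1}\Phi(x+z)\leq\sup_{|z|\leq1}\Phi(a(x+z)).
\]
Hence the hypotheses of \cite{BC} imply \hyp{G}.

Write $r=|x|$ and let $c>0$. All four hypotheses are easily checked for $cr^\alpha$ with $\alpha>m/(m-1)$, and for $ce^{\alpha r}$ with $\alpha>0$ (smoothed at the origin). They also hold when $f=c\exp(p^r)$ for large $r$, with $1<p\leq m$. Indeed, in that case $\Phi'(r+1)/\Phi'(r)^m=O\big((rp^r)^{1-m}\big)$ and
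\[
\frac{J\ast\Phi(x)}{f(x)}\leq C(r+1)\int_{B_1}\exp\big(-p^r(1-p^{|z|-1})\big)\,\mathrm{d}z=O(rp^{-r}).
\]
These last functions do not satisfy \hyp{H5}, because $p^{ar}/m-p^r\to\infty$.

\subsection{Subsolutions}
The operator $\cA$ is convex, is unchanged by adding constants, and $\cA[0]=0$. Moreover $|\cL[v]|\leq1$ if $v$ is $1$-Lipschitz. In particular,
\begin{equation}\label{eq:basic}
\cA[\theta v]\leq\theta\cA[v]\quad\text{for }0\leq\theta\leq1,\qquad \cA[\pm|x|]\leq2.
\end{equation}
We also have, for locally Lipschitz $v$ and $w$,
\begin{equation}\label{eq:touch}
v\leq w\ \text{ in }\R^N\quad\Longrightarrow\quad\cA[w]\leq\cA[v]\ \text{ a.e. on }\{v=w\},
\end{equation}
since $J\ast v\leq J\ast w$ everywhere and $Dv=Dw$ a.e. on $\{v=w\}$.

Given $\mu>\mu_0$ and a continuous function $g$, consider the convex set
\[
\cS(g):=\big\{v\in\cE(\mu):\ v\text{ is locally Lipschitz and }\cA[v]\leq g\text{ a.e.}\big\}.
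\]
By \hyp{V1}, it consists of all the subsolutions of $\cA[v]=g$ in $\cE(\mu)$. It is invariant under the addition of constants.

\begin{lemma}\label{lem:compact}
Assume \hyp{H0}--\hyp{H2} and let $\mu>\mu_0$, $\lambda\in\R$. There is $\rho>0$ such that
\[
\cK_\lambda:=\big\{v\in\cS(f-\lambda):\ \max\nolimits_{\overline B_\rho}v=0\big\}
\]
is compact for locally uniform convergence, and $v\leq\mu\Phi$ for all $v\in\cK_\lambda$.
\end{lemma}

\begin{proof}
By \hyp{H1}, $|\cL[\Phi]|\leq|D\Phi|^m$ for large $|x|$. Using \eqref{eq:radial} and $\mu>\mu_0$, we find $\rho$ such that, for $|x|\geq\rho$ and every $\nu\geq\mu$,
\begin{equation}\label{eq:barrier}
\cA[\nu\Phi]\geq(\nu^m-\nu)|D\Phi|^m\geq(\mu^m-\mu)(1-1/m)^mf>f-\lambda.
\end{equation}
Let $v\in\cK_\lambda$ and $\nu>\mu$. Then $v-\nu\Phi$ tends to $-\infty$ and has a global maximum point $x_0$, at which $\cL[v]\leq\cL[\nu\Phi]$. If $|x_0|\geq\rho$, the subsolution inequality gives $\cA[\nu\Phi](x_0)\leq f(x_0)-\lambda$, contrary to \eqref{eq:barrier}. So $x_0\in B_\rho$, and the maximum is at most $0$. Letting $\nu\to\mu$ we get $v\leq\mu\Phi$.

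Now let $R\geq\rho$ and $X:=\|Dv\|_{L^\infty(B_R)}$. As $v$ vanishes somewhere in $\overline B_\rho$, we have $|v|\leq2RX$ in $B_R$. The inequality $|Dv|^m\leq f-\lambda+J\ast v-v$ therefore gives
\[
X^m\leq\max_{\overline B_R}(f-\lambda+\mu J\ast\Phi)+2RX.
\]
Since $m>1$, this bounds $X$, and hence $\sup_{B_R}|v|$, independently of $v$. By Ascoli's theorem $\cK_\lambda$ is relatively compact. It is closed by \hyp{V2} and the bound $v\leq\mu\Phi$.
\end{proof}

\subsection{Non-existence results}
None of \hyp{H0}--\hyp{H2} is needed here.

\begin{theorem}\label{thm:A}
Let $u$ be a supersolution of \ep{\lambda} which is bounded from below, and let $a>m$. Then
\[
\liminf_{|x|\to\infty}\ a^{-|x|}\log\big(1+|f(x)|+|u(x)|\big)=0.
\]
In particular, for $c>0$, neither $f\geq c\exp(a^{|x|})$ nor $u\geq c\exp(a^{|x|-1})$ can hold for all large $|x|$.
\end{theorem}

\begin{proof}
Adding constants to $u$, and to $f$ and $\lambda$, we assume $u\geq1$ and $f\geq0$. Fix a unit vector $e$ and $\eps\in(0,1/2)$ with $a^{1-2\eps}>m$.

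Given $x$, let $y$ be a global minimum point of $u+u(x)\eps^{-2}|\cdot-x|^2$. Comparing with the value at $x$, we see that $u(y)\leq u(x)$ and $|y-x|\leq\eps$. The supersolution inequality at $y$ then gives
\[
f(y)+J\ast u(y)\leq\lambda+u(x)+\big(2u(x)/\eps\big)^m.
\]
The half-space $\{z:(z-y)\cdot e>1-\eps\}$ has mass $\kappa>0$ for the density $J(y-\cdot)$, with $\kappa$ independent of $y$. So it contains a point $z$ with $\kappa u(z)\leq J\ast u(y)$. Altogether, for some $b\geq1$ independent of $x$,
\[
(z-x)\cdot e\geq1-2\eps,\qquad b\big(f(y)+u(y)+u(z)\big)\leq\big(bu(x)\big)^m.
\]
Start from $x_0=0$, and call $y_n$ and $x_{n+1}$ the points $y$ and $z$ associated with $x_n$. By induction $bu(x_n)\leq(bu(0))^{m^n}$, whence
\[
\log\big(f(y_n)+u(y_n)\big)\leq m^{n+1}\log\big(bu(0)\big),\qquad |y_n|\geq n(1-2\eps)-\eps.
\]
The result follows from the choice of $\eps$.
\end{proof}

A continuous function which is radial and increasing at infinity is bounded from below. So Theorem~\ref{thm:A} contains the non-existence results for \ep{} in \cite{BC}.

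\section{Critical subsolutions}\label{sect:critical}

In this section we assume \hyp{H0} and fix $\mu>\mu_0$.

\begin{definition}
A continuous function $g$, tending to $+\infty$ at infinity, is \emph{critical} if $\cS(g)\neq\emptyset$ and $\cS(g-\eps)=\emptyset$ for every $\eps>0$.
\end{definition}

\begin{proposition}\label{prop:critical}
If $g$ is critical, then $\cS(g)$ has a single element $u$ up to additive constants. This function is a solution of $\cA[u]=g$, and $u(x)\geq|x|-k$ for some constant $k$.
\end{proposition}

\begin{proof}
Say that $v\in\cS(g)$ is \emph{strict near $x$} if $\cA[v]\leq g-\delta$ a.e. in a neighborhood of $x$, for some $\delta>0$. Let $U$ be the set of points near which some element of $\cS(g)$ is strict.

\noindent$(i)$ \textsc{The set $U$ is empty --} Suppose that $v\in\cS(g)$ and $\cA[v]\leq g-2\delta$ a.e. in $B_r(x)$. Take $\varphi\in C_c^\infty(B_r(x))$ with $\varphi\geq0$ and $\varphi(x)>0$. Since $Dv$ is bounded in $B_r(x)$, for small $t>0$ we have $\cA[v+t\varphi]\leq g-\delta$ a.e. in this ball. Outside it, $\cA[v+t\varphi]=\cA[v]-tJ\ast\varphi$. Thus
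\[
\cA[v+t\varphi]\leq g-\min(\delta,\,tJ\ast\varphi)\quad\text{a.e. in }\R^N.
\]
The function $J\ast\varphi$ is continuous, non-negative, and positive in $B_1(x)$. So $x\in U$ implies $B_1(x)\subset U$, and $U$ is either empty or all of $\R^N$.

Suppose that $U=\R^N$. We cover the compact set $\{g\leq1\}$ by finitely many neighborhoods of strictness and average the corresponding functions. This gives $v\in\cS(g)$ and $\delta>0$ with $\cA[v]\leq g-\delta$ a.e. on $\{g\leq1\}$. By \eqref{eq:basic}, for $\theta\in(0,1)$,
\[
g-\cA[\theta v]\geq(1-\theta)g+\theta\big(g-\cA[v]\big)\geq
\begin{cases}
1-\theta&\text{a.e. on }\{g>1\},\\
(1-\theta)\min g+\theta\delta&\text{a.e. on }\{g\leq1\}.
\end{cases}
\]
Both constants are positive for $\theta$ close to $1$. Then $\theta v\in\cS(g-\eps)$ for some $\eps>0$, which is impossible since $g$ is critical.

\noindent$(ii)$ \textsc{Every $v\in\cS(g)$ is a solution --} Otherwise there are a point $x$ and a $C^1$ function $\varphi$, touching $v$ from below at $x$, with $-\cL[v](x)+|D\varphi(x)|^m<g(x)$. After replacing $\varphi$ by $\varphi-|\cdot-x|^2$, we find $r,\delta>0$ such that
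\[
v-\varphi\geq|\cdot-x|^2\quad\text{and}\quad-\cL[v]+|D\varphi|^m\leq g-2\delta\quad\text{in }B_r(x).
\]
Take $0<t<\min(\delta,r^2)$, and let $w:=\max(v,\varphi+t)$ in $B_r(x)$ and $w:=v$ elsewhere. Then $w=v$ outside $B_{\sqrt t}(x)$, so $w$ is locally Lipschitz, and $v\leq w\leq v+t$. By \eqref{eq:touch}, $\cA[w]\leq g$ a.e. on $\{w=v\}$. On the open set $\{w>v\}$, which contains $x$,
\[
\cA[w]\leq t-\cL[v]+|D\varphi|^m\leq g-\delta.
\]
Hence $w\in\cS(g)$ is strict near $x$, contrary to $(i)$.

\noindent$(iii)$ \textsc{Uniqueness --} Let $u,v\in\cS(g)$. Their mean also lies in $\cS(g)$, so by $(ii)$ and \hyp{V1} we have $\cA[u]=\cA[v]=\cA[\frac{u+v}2]=g$ a.e. As $\cL$ is linear, this gives
\[
\Big|\frac{Du+Dv}2\Big|^m=\frac{|Du|^m+|Dv|^m}2\quad\text{a.e.}
\]
By strict convexity $Du=Dv$ a.e., and $u-v$ is constant.

\noindent$(iv)$ \textsc{Bound from below --} Let $u\in\cS(g)$. Choose $k$ such that $|x|-k<u(x)$ on the compact set $\{g\leq2\}\cup\{0\}$, and put $w:=\max(u,|x|-k)$. Since $|x|=o(\Phi)$, we have $w\in\cE(\mu)$. By \eqref{eq:touch} and \eqref{eq:basic}, $\cA[w]\leq g$ a.e. on $\{w=u\}$ and $\cA[w]\leq2<g$ a.e. on $\{w>u\}$. So $w\in\cS(g)$. As $w(0)=u(0)$, step $(iii)$ gives $w=u$.
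\end{proof}

\section{Existence of solutions and of a critical constant}\label{sect:existence}

Critical functions are obtained by lowering the right-hand side as far as possible. Lowering it by a constant gives the critical solution, and lowering it only near infinity gives solutions for the smaller values of $\lambda$.

\begin{lemma}\label{lem:lower}
Assume \hyp{H0}--\hyp{H2}, $\mu>\mu_0$ and $\cS(f-\lambda)\neq\emptyset$. Let $\chi:\R^N\to[0,1]$ be continuous and not identically zero. There is a largest $t\geq0$ such that $\cS(f-\lambda-t\chi)\neq\emptyset$, and for this $t$ the function $g=f-\lambda-t\chi$ is critical.
\end{lemma}

\begin{proof}
Let $t\geq0$ and $v\in\cS(f-\lambda-t\chi)$. After adding a constant, $v$ lies in the compact set $\cK_\lambda$ of Lemma~\ref{lem:compact}. We have $t\chi\leq f-\lambda+\cL[v]$ a.e., hence everywhere by continuity. Evaluating at a point where $\chi>0$ shows that the admissible values of $t$ are bounded. Their supremum is admissible, by compactness of $\cK_\lambda$ and \hyp{V2}. Finally, $\chi\leq1$ gives $\cS(g-\eps)\subset\cS(g-\eps\chi)=\emptyset$ for every $\eps>0$.
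\end{proof}

\begin{theorem}\label{thm:B}
Assume \hyp{H0}--\hyp{H2} and let $\mu>\mu_0$.

\noindent$(i)$ We have $\min f\leq\lambda_*(\mu)<\infty$, and \ep{\lambda} has a solution in $\cE(\mu)$ if and only if $\lambda\leq\lambda_*(\mu)$. Every such solution is locally Lipschitz and satisfies $u\leq\mu\Phi+C$ for some constant $C$.

\noindent$(ii)$ For $\lambda=\lambda_*(\mu)$, the solution in $\cE(\mu)$ is unique up to an additive constant, and $u(x)\geq|x|-k$ for some constant $k$.
\end{theorem}

\begin{proof}
A solution of \ep{\lambda} in $\cE(\mu)$ belongs to $\cS(f-\lambda)$ by \hyp{V1}. So it is locally Lipschitz, and Lemma~\ref{lem:compact} gives the upper bound.

Since $0\in\cS(f-\min f)$, Lemma~\ref{lem:lower} with $\chi=1$ provides a largest number $\ell\geq\min f$ with $\cS(f-\ell)\neq\emptyset$, and $f-\ell$ is critical. For $\lambda>\ell$ there is no solution in $\cE(\mu)$. For $\lambda=\ell$, Proposition~\ref{prop:critical} gives a solution with the properties stated in $(ii)$. In particular $\ell=\lambda_*(\mu)$.

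Let now $\lambda<\ell$, so that $\cS(f-\lambda)\neq\emptyset$. Lemma~\ref{lem:lower} with $\chi_n(x)=\min\big(1,(|x|-n)^+\big)$ gives a critical function $g_n\leq f-\lambda$ which equals $f-\lambda$ in $B_n$. By Proposition~\ref{prop:critical}, any $u_n\in\cS(g_n)$ solves \ep{\lambda} in $B_n$. After adding a constant, $u_n\in\cK_\lambda$. A subsequence converges locally uniformly to some $u\in\cK_\lambda\subset\cE(\mu)$, which solves \ep{\lambda} in $\R^N$ by \hyp{V2}.
\end{proof}

\begin{remark}
The differentiability of $f$, \hyp{H1} and \hyp{H2} served only to obtain $\cA[\nu\Phi]>f-\lambda$ in \eqref{eq:barrier}. So Theorem~\ref{thm:B} holds for any continuous $f$ which tends to infinity and lies below a function $F$ satisfying \hyp{H0}--\hyp{H2}, provided $\Phi$ is built from $F$. Thus, for continuous $f$ tending to infinity, \ep{} has a solution bounded from below if $f\leq C\exp(m^{|x|})$. By Theorem~\ref{thm:A}, it has none if $f\geq c\exp(a^{|x|})$ at infinity with $a>m$.
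\end{remark}

\section{Bounded from below solutions and uniqueness}\label{sect:uniqueness}

It remains to see that no solution with $\lambda<\bar\lambda$ is bounded from below. For this we only have to compare the constants, and not the solutions themselves.

\begin{proposition}\label{prop:comparison}
Assume \hyp{H0}. Let $v$ be a locally Lipschitz subsolution of \ep{\lambda'} with $J\ast v^+=o(f)$, and let $u$ be a supersolution of \ep{\lambda} which is bounded from below. Then $\lambda'\leq\lambda$.
\end{proposition}

\begin{proof}
Adding the same constant to $f$, $\lambda$ and $\lambda'$, we assume $f\geq0$. Fix $\theta\in(0,1)$. Choose $R$ such that $J\ast v^+\leq(1-\theta)f$ outside $B_R$, and let $k:=\sup_{B_{R+1}}v^+$. Then $J\ast(v-k)^+$ vanishes in $B_R$, so it is at most $(1-\theta)f$ everywhere. The truncation $v_k:=\min(v,k)$ satisfies $v_k\leq v$ and $|Dv_k|\leq|Dv|$ a.e., hence
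\[
\cA[v_k]\leq\cA[v]+J\ast(v-k)^+\leq(2-\theta)f-\lambda'\quad\text{a.e.}
\]
Put $w:=\theta v_k-(1-\theta)|x|$. By convexity, \eqref{eq:basic} and $\theta(2-\theta)\leq1$,
\[
\cA[w]\leq f-c\quad\text{a.e.},\qquad c:=\theta\lambda'-2(1-\theta).
\]

Let $\eta_\eps$ be a standard mollifier supported in $B_\eps$, with $0<\eps<1$, and let $w_\eps:=\eta_\eps\ast w$. As $\cL$ commutes with convolution, Jensen's inequality gives $\cA[w_\eps]\leq\eta_\eps\ast f-c$ everywhere. We have $w_\eps\leq k-(1-\theta)(|x|-1)$, the values $w_\eps(0)$ are bounded, and $u$ is bounded from below. So $u-w_\eps$ has a global minimum point $x_\eps$, in a ball independent of $\eps$. At that point $\cL[u]\geq\cL[w_\eps]$, and the supersolution inequality gives
\[
f(x_\eps)-\lambda\leq\cA[w_\eps](x_\eps)\leq\eta_\eps\ast f(x_\eps)-c.
\]
Letting $\eps\to0$ we get $c\leq\lambda$. Letting $\theta\to1$ we get $\lambda'\leq\lambda$.
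\end{proof}

\begin{theorem}\label{thm:C}
Assume \hyp{H0}--\hyp{H2} and \hyp{G}.

\noindent$(i)$ We have $\bar\lambda=\lambda_*(\mu)$ for every $\mu>\mu_0$. In particular $\min f\leq\bar\lambda<\infty$, and \ep{\lambda} has a solution in $\bar\cE$ if and only if $\lambda\leq\bar\lambda$.

\noindent$(ii)$ A solution $u\in\bar\cE$ of \ep{\lambda} is bounded from below if and only if $\lambda=\bar\lambda$. Any two such solutions differ by a constant.
\end{theorem}

\begin{proof}
Every $v\in\bar\cE$ satisfies $v^+\leq C(1+\Phi)$ for some $C$, so $J\ast v^+=o(f)$ by \hyp{G}. Let $u\in\bar\cE$ be a solution of \ep{\lambda} which is bounded from below. Proposition~\ref{prop:comparison}, applied to all the solutions $(\lambda',v)$ with $v\in\bar\cE$, gives $\bar\lambda\leq\lambda$. Hence $\lambda=\bar\lambda$, by the definition of $\bar\lambda$.

By Theorem~\ref{thm:B}, such a solution exists for $\lambda=\lambda_*(\mu)$, for each $\mu>\mu_0$. So $\lambda_*(\mu)=\bar\lambda$, and the rest of $(i)$ follows from Theorem~\ref{thm:B}$(i)$. Finally, any two solutions of \ep{\bar\lambda} in $\bar\cE$ lie in a common class $\cE(\mu)$ with $\mu>\mu_0$. By Theorem~\ref{thm:B}$(ii)$, they are bounded from below and differ by a constant.
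\end{proof}

\end{document}
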